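\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\inte}{\operatorname{int}}
\newcommand{\ins}{\mathrm{i}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\GC}{\mathcal{G}}

\begin{document}
\title[Eliminating obstructions by a double count]{Eliminating Thurston obstructions by a double count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonk, Hlushchanka, and Iseli proved that an obstructed Thurston map with four postcritical points and a hyperbolic orbifold becomes equivalent to a rational map as soon as its obstruction is removed by blowing up suitable arcs. We give a short proof of their theorem. It counts one finite set in two ways and uses only Thurston's criterion and elementary surface topology. One of the original conditions on the arcs turns out to be unnecessary.
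\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A \emph{Thurston map} is an orientation-preserving branched covering $f\colon S^2\to S^2$ of degree at least $2$ whose postcritical set
\[
P_f=\bigcup_{n\in\N}f^n(C_f)
\]
is finite; here $C_f$ is the set of critical points. By a theorem of William Thurston \cite{DH}, such a map with a hyperbolic orbifold is realized by a rational map exactly when it has no obstruction. If $\#P_f=4$, an obstruction is a single Jordan curve $\alpha\subset S^2\setminus P_f$ whose eigenvalue $\lambda_f(\alpha)$ is at least $1$ (see Section~\ref{sec:thurston}). Even in this case there are infinitely many isotopy classes of curves to exclude.

Kevin Pilgrim and Tan Lei \cite{PT} introduced a surgery on Thurston maps called \emph{blowing up arcs}. It can be used to lower the eigenvalue of a given obstruction. Mario Bonk, Mikhail Hlushchanka, and Annina Iseli showed that for maps with four postcritical points no other curve then takes over as an obstruction. The purpose of this paper is to give a simpler proof of their result \cite[Theorem~1.1]{BHI}.

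\begin{theorem}[Bonk--Hlushchanka--Iseli]\label{thm:main}
Let $\alpha$ be an obstruction for a Thurston map $f$ that has four postcritical points and a hyperbolic orbifold. Let $\widehat f$ arise from $f$ by blowing up, with arbitrary multiplicities, a finite non-empty set $E$ of arcs in $(S^2,f^{-1}(P_f))$ satisfying the $\alpha$-restricted blow-up conditions. If $\lambda_{\widehat f}(\alpha)<1$, then $\widehat f$ is realized by a rational map.
\end{theorem}

The conditions on $E$ are recalled in Section~\ref{sec:blow}. They refer to two \emph{core arcs} $a$ and $c$ of $\alpha$, one on each side of $\alpha$, that join the postcritical points in pairs. They ensure that the surgery can be carried out away from the interiors of the lifts of $a$ and $c$. This alone rules out new obstructions.

\begin{theorem}\label{thm:product}
Let $f$ and $g$ be Thurston maps with the same postcritical set $P$, where $\#P=4$, and suppose that $f$ has a hyperbolic orbifold. Let $\alpha$ be an essential Jordan curve with core arcs $a$ and $c$, and set $\GC=f^{-1}(a\cup c)$. Assume that
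\begin{equation}\label{eq:agree}
g=f\quad\text{on $\GC$ and on a neighborhood of $\GC\setminus f^{-1}(P)$.}
\end{equation}
Then every essential Jordan curve $\gamma$ that is not isotopic to $\alpha$ rel.\ $P$ satisfies
\[
\lambda_f(\alpha)\cdot\lambda_g(\gamma)<1.
\]
\end{theorem}

\subsection{The method and its relation to earlier work}
Intersection numbers have long been used to locate obstructions; see the theorem of Pilgrim and Tan on arcs intersecting obstructions \cite[Theorem~3.2]{PT}, and also \cite[Section~8]{CPT}. For $g=f$, Theorem~\ref{thm:product} is a special case of an inequality of Walter Parry \cite[Theorem~5.3]{Parry}, obtained from the pullback map on Teichm\"uller space. That inequality concerns a single map, and we do not use it.

Our overall plan is that of \cite{BHI}. One bounds the degrees on the pullbacks of each of the two curves from below by the number of essential pullbacks of the other. One then shows that equality is incompatible with a hyperbolic orbifold. In \cite[Sections~6 and~7]{BHI} this is done by comparing the graphs $f^{-1}(a\cup c)$ and $\widehat f^{-1}(a\cup c)$. The comparison requires curves that trace subgraphs, the notion of essential circuit length, and a proof that this length is unchanged by the surgery. The equality case is handled by a case analysis. It relies on an alternation property of curves that is derived from their classification by slopes.

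The simplification comes from counting in a different place. We fix $\gamma$ first, and only then surround $a$ and $c$ by thin rectangles. Over sufficiently thin rectangles the sets $f^{-1}(\gamma)$ and $g^{-1}(\gamma)$ coincide. Both degree bounds can therefore be read off from one finite set, the $f$-preimage of the points where $\gamma$ enters or leaves a rectangle. In the equality case, connectedness and a single bigon give the contradiction. We need neither circuit lengths nor slopes, and we never examine the preimages of $\alpha$, $a$, or $c$ under the new map.

\subsection{Organization of this paper}
Sections~\ref{sec:prelim} and~\ref{sec:thurston} contain the definitions and two standard lemmas, with proofs. In Section~\ref{sec:blow} we check that blown-up maps satisfy \eqref{eq:agree} up to isotopy. Both theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:further} comments on the hypotheses. Numbered references to \cite{BHI} follow the arXiv version of May 2021.

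\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic concepts}
For an arc $e$ we write $\partial e$ for its set of endpoints and $\inte(e)=e\setminus\partial e$. If $Z\subset S^2$ is finite, an \emph{arc in $(S^2,Z)$} is an arc $e$ with $e\cap Z=\partial e$. A \emph{crosscut} of a Jordan region is an arc whose endpoints lie on the boundary of the region and whose other points lie in its interior. Every finite graph embedded in $S^2$ can be made polygonal by a homeomorphism. We use this tacitly when choosing thin neighborhoods of arcs.

Fix $P\subset S^2$ with $\#P=4$. From now on a \emph{curve} is a Jordan curve in $S^2\setminus P$. Isotopies are ambient isotopies rel.\ $P$, and we write $\alpha\sim\gamma$ for isotopic curves. A curve $\alpha$ is \emph{essential} if it has two points of $P$ on each side. By \emph{core arcs} of $\alpha$ we mean two arcs $a$ and $c$ in $(S^2,P)$ that lie in different components of $S^2\setminus\alpha$. Thus $P=\partial a\cup\partial c$.

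\subsection{Isotopies and intersection numbers}
Two curves or arcs meet \emph{transversely} if they have finitely many common points and cross at each of them. The \emph{intersection number} $\ins(\alpha,\gamma)$ is the least value of $\#(\alpha'\cap\gamma')$ over all curves $\alpha'\sim\alpha$ and $\gamma'\sim\gamma$ that meet transversely. We use three textbook facts; see \cite[Sections~1.2 and~2.2]{FM} and \cite[Appendix]{Buser}.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Disjoint essential curves are isotopic, since they bound an annulus disjoint from $P$.

\item\label{T2} Suppose that curves $\alpha$ and $\gamma$ meet transversely and form a \emph{bigon}, that is, an open Jordan region disjoint from $P\cup\alpha\cup\gamma$ and bounded by one subarc of each curve. Then $\#(\alpha\cap\gamma)>\ins(\alpha,\gamma)$, since pushing $\alpha$ across the bigon removes two crossings.

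\item\label{T3} Two arcs with the same endpoints in the interior of a closed Jordan region can be moved to each other by an isotopy of the region that fixes its boundary and these endpoints.
\end{enumerate}

\begin{lemma}\label{lem:position}
Let $\alpha$ and $\gamma$ be non-isotopic essential curves, and let $a$ and $c$ be core arcs of $\alpha$. Then $N\coloneqq\ins(\alpha,\gamma)>0$, and $\gamma$ is isotopic to a curve that meets $a\cup c$ transversely in at most $N$ points.
\end{lemma}

\begin{proof}
We have $N>0$ by \ref{T1}. Isotope $\gamma$ so that it meets $\alpha$ transversely in $N$ points. Then $\gamma$ meets each of the two closed Jordan regions bounded by $\alpha$ in $N/2$ disjoint crosscuts. In the interior of each region, join the two points of $P$ by an arc that crosses once every crosscut separating them and avoids the others. These two arcs meet $\gamma$ in at most $N$ points altogether. By \ref{T3} some isotopy carries them to $a$ and $c$, and we apply this isotopy to $\gamma$.
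\end{proof}

\section{Thurston maps}\label{sec:thurston}

General background can be found in \cite[Chapter~2]{BM}. Let $f$ be a Thurston map with $P_f=P$ and $\#P=4$. Then $P\subset f^{-1}(P)$, and $f$ is a covering map over $S^2\setminus P$. The map $f$ is \emph{realized} by a rational map $F$ if $h_0\circ f=F\circ h_1$ for homeomorphisms $h_0,h_1\colon S^2\to\widehat{\mathbb C}$ that are isotopic rel.\ $P$.

\subsection{The orbifold}
For $p\in P$ let $\nu(p)\in\{2,3,\dots,\infty\}$ be the least common multiple of the local degrees $\deg(f^n,x)$ with $n\in\N$ and $f^n(x)=p$. The orbifold of $f$ is \emph{hyperbolic} if $2-\sum_{p\in P}(1-1/\nu(p))<0$. As $\#P=4$, this means that $\nu(p)>2$ for some $p\in P$. The next lemma is well known; compare \cite[Lemma~2]{DH}.

\begin{lemma}\label{lem:hyp}
The orbifold of $f$ is hyperbolic if and only if some critical point has local degree at least $3$ or belongs to $P$. In this case there is a point $v\in f^{-1}(P)\setminus(C_f\cup P)$.
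\end{lemma}

\begin{proof}
Local degrees multiply under composition. So an iterate of $f$ has a local degree greater than $2$ precisely when $f$ has one, or when some critical point is sent to a critical point by an iterate. This is the first assertion.

Let $d=\deg(f)$. By the Riemann--Hurwitz formula, $f$ has $2d-2$ critical points counted with multiplicity. They all lie in $f^{-1}(P)$, whence $\#f^{-1}(P)=4d-(2d-2)=2d+2$. If the orbifold is hyperbolic, the first assertion gives $\#(C_f\cup P)<(2d-2)+4=2d+2$.
\end{proof}

\subsection{Thurston's criterion}
A \emph{pullback} of a curve $\gamma$ under $f$ is a component of $f^{-1}(\gamma)$; it is again a curve. For essential $\gamma$ we set
\[
\lambda_f(\gamma)\coloneqq\sum_{\widetilde\gamma\sim\gamma}\frac1{\deg(f\colon\widetilde\gamma\to\gamma)},
\]
where the sum runs over the pullbacks $\widetilde\gamma$ isotopic to $\gamma$. Isotopies lift under $f$, so this number depends only on the isotopy class of $\gamma$. We call $\gamma$ an \emph{obstruction} if $\lambda_f(\gamma)\ge1$. By \ref{T1} all essential pullbacks of an obstruction are isotopic to it, so this is the usual notion.

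\begin{theorem}[Thurston, see \cite{DH}]\label{thm:thurston}
A Thurston map with four postcritical points and a hyperbolic orbifold is realized by a rational map if and only if it has no obstruction.
\end{theorem}

\section{Blowing up arcs}\label{sec:blow}

We recall the construction from \cite[Section~2.5]{PT} and \cite[Section~4.1]{BHI}. Let $f$ and $P$ be as above. Let $E$ be a finite set of arcs in $(S^2,f^{-1}(P))$ with disjoint interiors such that $f$ is injective on each of them, and let $m_e\in\N$ for $e\in E$ be given multiplicities.

Choose disjoint open Jordan regions $W_e\subset S^2\setminus f^{-1}(P)$ such that $e$ is a crosscut of $W_e$. Slit the sphere along each $e$, and open the slit inside $W_e$ to a closed Jordan region $D_e$. The opening is described by a homeomorphism
\[
\iota\colon S^2\setminus\bigcup_{e\in E}\inte(e)\longrightarrow S^2\setminus\bigcup_{e\in E}(D_e\setminus\partial e)
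\]
that is the identity outside the regions $W_e$. (In \cite{BHI} its inverse is given by the collapsing map $h_1$.) On the image of $\iota$ the blown-up map $\widehat f$ is defined by $\widehat f\circ\iota=f$. Each $D_e$ is divided into $m_e$ Jordan regions by crosscuts joining the two points of $\partial e$. The map $\widehat f$ is extended continuously so that the interior of each of these regions is sent onto $S^2\setminus f(e)$ by an orientation-preserving homeomorphism.

The branched covering $\widehat f$ agrees with $f$ on $f^{-1}(P)$ and has no critical points outside this set. At $x\in f^{-1}(P)$ its local degree is
\begin{equation}\label{eq:degree}
\deg(\widehat f,x)=\deg(f,x)+\sum_{e\ni x}m_e.
\end{equation}
Hence $\widehat f$ is a Thurston map with postcritical set $P$.

Let $\alpha$ be an essential curve. The set $E$ satisfies the \emph{$\alpha$-restricted blow-up conditions} \cite[Definition~6.5]{BHI} if, for some core arcs $a$ and $c$ of $\alpha$,
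\begin{equation}\label{eq:restricted}
f(\inte(e))\cap(a\cup c)=\emptyset\quad\text{for all }e\in E,
\end{equation}
and if in addition each $f(e)$ meets $\alpha$ in exactly one point, which cannot be removed by an isotopy. We will only use \eqref{eq:restricted}.

\begin{lemma}\label{lem:thin}
If \eqref{eq:restricted} holds, then there is a homeomorphism $\psi\colon S^2\to S^2$, isotopic to the identity rel.\ $f^{-1}(P)$, such that $g\coloneqq\widehat f\circ\psi$ satisfies \eqref{eq:agree}.
\end{lemma}

\begin{proof}
By \eqref{eq:restricted}, each $\inte(e)$ is disjoint from the compact set $\GC=f^{-1}(a\cup c)$. So $e$ is a crosscut of a thinner open Jordan region $W'_e$ whose closure, apart from $\partial e$, lies in $W_e\setminus\GC$. Set $\psi=\iota$ outside the regions $W_e'$, and extend $\psi$ over them to a homeomorphism of $S^2$ by the Sch\"onflies theorem. Then $\psi$ preserves each $W_e$ and is the identity outside these regions. By the Alexander trick it is isotopic to the identity rel.\ $f^{-1}(P)$. Outside the regions $W'_e$ we have $g=\widehat f\circ\iota=f$, which gives \eqref{eq:agree}.
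\end{proof}

\section{Ruling out new obstructions}\label{sec:proof}

We begin by deducing the first theorem from the second.

\begin{proof}[Proof of Theorem~\ref{thm:main} based on Theorem~\ref{thm:product}]
Let $g=\widehat f\circ\psi$ be as in Lemma~\ref{lem:thin}. It is a Thurston map with postcritical set $P=P_f$. Since $\psi$ is isotopic to the identity and carries pullbacks under $g$ to pullbacks under $\widehat f$, we have $\lambda_g=\lambda_{\widehat f}$. As $\lambda_f(\alpha)\ge1$, Theorem~\ref{thm:product} yields $\lambda_{\widehat f}(\gamma)<1$ for every essential curve $\gamma\not\sim\alpha$. For $\gamma\sim\alpha$ this inequality holds by hypothesis. So $\widehat f$ has no obstruction. Its orbifold is hyperbolic by Lemma~\ref{lem:hyp} and \eqref{eq:degree}, and Theorem~\ref{thm:thurston} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
We may assume that $\lambda_f(\alpha)$ and $\lambda_g(\gamma)$ are both positive. Let $N=\ins(\alpha,\gamma)>0$. By Lemma~\ref{lem:position} we may also assume that $\gamma$ meets $a\cup c$ transversely in at most $N$ points.

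\smallskip
\emph{Step 1: Thin rectangles.}
Let $K$ be the set of points in $f^{-1}(\gamma)\cup g^{-1}(\gamma)$ that have no neighborhood on which $f=g$. This set is compact. By \eqref{eq:agree} it is disjoint from $\GC\setminus f^{-1}(P)$. It is also disjoint from $f^{-1}(P)\subset\GC$, which both maps send into $P$. Hence the compact set $f(K)$ is disjoint from $a\cup c$.

Choose closed Jordan regions $R_a$ and $R_c$ that are thin neighborhoods of $a$ and $c$ and avoid $\alpha\cup f(K)$. We take $R_a$ to be, in suitable coordinates, a rectangle that contains $a$ as a horizontal segment in its interior and meets $\gamma$ in vertical crosscuts, one through each point of $a\cap\gamma$. We choose $R_c$ in the same way and call these crosscuts \emph{chords}. With $R=R_a\cup R_c$, the definition of $K$ gives:
\begin{equation}\label{eq:key}
f^{-1}(R)\cap f^{-1}(\gamma)=f^{-1}(R)\cap g^{-1}(\gamma),\quad\text{and $f=g$ near this set.}
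\end{equation}

The closed annulus $A=S^2\setminus\inte(R)$ is disjoint from $P$ and has $\alpha$ as a core curve. Each of its two boundary curves is isotopic to $\alpha$, and so crosses $\gamma$ at least $N$ times. There are at most $N$ chords. It follows that each rectangle contains exactly $N/2\ge1$ chords and that
\[
\#(\gamma\cap\partial A)=2N.
\]
The chords cut the rectangles into closed Jordan regions, which we call \emph{cells}. The four \emph{end cells} contain one point of $P$ each, in their interior, and each is bounded by one chord and one subarc of $\partial A$. The other cells are disjoint from $P$.

\smallskip
\emph{Step 2: The double count.}
Every component of $f^{-1}(A)$ is a closed annulus disjoint from $P$ that covers $A$. It contains exactly one pullback of $\alpha$ under $f$, as a core curve. Let $A_1,\dots,A_n$ be the components for which this pullback is isotopic to $\alpha$, and let $d_j=\deg(f\colon A_j\to A)$. Let $\gamma_1,\dots,\gamma_k$ be the pullbacks of $\gamma$ under $g$ that are isotopic to $\gamma$, and let $\delta_l=\deg(g\colon\gamma_l\to\gamma)$. Then $n,k\ge1$ and
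\[
\lambda_f(\alpha)=\sum_{j=1}^n\frac1{d_j},\qquad \lambda_g(\gamma)=\sum_{l=1}^k\frac1{\delta_l}.
\]
Put $\AC=A_1\cup\dots\cup A_n$ and $\Gamma=\gamma_1\cup\dots\cup\gamma_k$, and consider the finite set
\[
X\coloneqq f^{-1}(\gamma\cap\partial A).
\]
By \eqref{eq:key} we have $X=f^{-1}(\partial A)\cap g^{-1}(\gamma)$, and near each point of $X$ the maps $f$ and $g$ are the same local homeomorphism. Therefore $X\cap A_j\cap\gamma_l=\partial A_j\cap\gamma_l$, and these intersections are transverse. Both boundary curves of $A_j$ are isotopic to $\alpha$, so each meets $\gamma_l$ in at least $N$ points. Thus
\begin{equation}\label{eq:entry}
\#(X\cap A_j\cap\gamma_l)\ge2N\quad\text{for all $j$ and $l$.}
\end{equation}
Both $f$ and $g$ send $X$ into the set $\gamma\cap\partial A$, which has $2N$ points. Summing \eqref{eq:entry} over $l$, and then over $j$ instead, we obtain
\begin{equation}\label{eq:sums}
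\begin{aligned}
2Nk&\le\#(X\cap A_j\cap\Gamma)\le\#(X\cap A_j)\le2Nd_j,\\
2Nn&\le\#(X\cap\AC\cap\gamma_l)\le\#(X\cap\gamma_l)\le2N\delta_l.
\end{aligned}
\end{equation}
Hence $d_j\ge k$ and $\delta_l\ge n$, and so
\[
\lambda_f(\alpha)\cdot\lambda_g(\gamma)\le\frac nk\cdot\frac kn=1.
\]

\smallskip
\emph{Step 3: Equality is impossible.}
Suppose the product equals $1$. Then $d_j=k$ and $\delta_l=n$ for all $j$ and $l$, and equality holds throughout \eqref{eq:sums} and \eqref{eq:entry}. This has two consequences:
\begin{enumerate}[label=(\roman*)]
\item\label{E1} $X\cap\AC=X\cap\Gamma$;
\item\label{E2} every boundary curve of every $A_j$ meets every $\gamma_l$ in exactly $N$ points.
\end{enumerate}

A cell contains at most one critical value of $f$, and none on its boundary. So each component of its $f$-preimage is a closed Jordan region on which $f$ is topologically a power map. The set $f^{-1}(A\cup\gamma)$ is thus obtained from $S^2$ by removing finitely many disjoint open Jordan regions, and hence it is connected. It consists of the components of $f^{-1}(A)$, joined by the lifts of the chords under $f$.

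These lifts are disjoint arcs with endpoints in $X$. By \eqref{eq:key}, each of them lies in a pullback of $\gamma$ under $g$. If a lifted chord has one endpoint in $\AC$, then by \ref{E1} it lies in $\Gamma$, and by \ref{E1} again its other endpoint is in $\AC$. So no lifted chord joins $\AC$ to another component of $f^{-1}(A)$. By connectedness, $f^{-1}(A)=\AC$, and then every lifted chord lies in $\Gamma$.

Since $f$ has a hyperbolic orbifold, Lemma~\ref{lem:hyp} provides a point $v\in f^{-1}(P)\setminus(C_f\cup P)$. Let $B$ be the end cell containing $f(v)$, and let $\widetilde B$ be the component of $f^{-1}(B)$ containing $v$. As $v\notin C_f$, the map $f\colon\widetilde B\to B$ is a homeomorphism. So $v$ is the only point of $f^{-1}(P)$ in $\widetilde B$. Since $P\subset f^{-1}(P)$ and $v\notin P$, we get $\widetilde B\cap P=\emptyset$.

By what we have shown, $\partial\widetilde B$ consists of a subarc of some $\gamma_l$, namely a lifted chord, and a subarc of a boundary curve $\beta$ of some $A_j$. The interior of $\widetilde B$ avoids $f^{-1}(A\cup\gamma)$. It therefore avoids $\beta$ and, by \eqref{eq:key}, also $\gamma_l$. So $\beta$ and $\gamma_l$ form a bigon, and $\#(\beta\cap\gamma_l)>N$ by \ref{T2}. This contradicts \ref{E2} and completes the proof.
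\end{proof}

\section{Further discussion}\label{sec:further}

The requirement that each arc $f(e)$ cross $\alpha$ played no role above. Theorem~\ref{thm:main} thus remains true with \eqref{eq:restricted} in place of the $\alpha$-restricted blow-up conditions. For example, $E$ may also contain arcs whose images run parallel to $a$ or to $c$. The proof further gives the bound $\lambda_{\widehat f}(\gamma)<1/\lambda_f(\alpha)$ for all essential curves $\gamma\not\sim\alpha$, whether or not the surgery has removed the obstruction $\alpha$.

In the proof of Theorem~\ref{thm:product}, hyperbolicity served only to produce the point $v$. Without it, Steps~1 and~2 still give $\lambda_f(\alpha)\lambda_g(\gamma)\le1$, and equality can occur. Indeed, let $f=g$ be the Latt\`es map induced by multiplication by an integer $n\ge2$ on a torus. Then every essential curve has $n$ pullbacks isotopic to it, each of degree $n$, and so has eigenvalue $1$.

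\end{document}
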